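\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\K{{\bf K}}
\def\w{\wedge}
\def\ov{\overline}
\def\vr{\varnothing}
\def\ket{\rangle}
\def\lal{{\boldsymbol{\lambda}}}
\def\mul{{\boldsymbol{\mu}}}
\def\nul{{\boldsymbol{\nu}}}
\def\sal{{\boldsymbol{s}}}
\def\FN{{\bf F}_q[\sal]}
\def\Gc{{\mathcal G}}
\def\affW{\widehat{W}}
\def\affH{\widehat{H}}
\def\Ia{{\boldsymbol 1}^+_a}
\def\Ib{{\boldsymbol 1}^-_b}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf Complementary $q$-wedges and the inversion formula for canonical
bases of higher-level Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
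\maketitle

\begin{abstract}
We give a short proof of Uglov's inversion formula, which relates the two
canonical bases of the $q$-deformed Fock spaces of arbitrary level and charge,
and hence two families of parabolic Kazhdan-Lusztig polynomials of affine
type $A$. The proof identifies the matrix of the bar-involution with the table
of top-degree products in a finite-dimensional algebra of $q$-wedges. It uses
no action of a quantum affine algebra or of a Heisenberg algebra.
\end{abstract}

\section{Introduction}

Leclerc and Thibon \cite{LT1} used the $q$-wedges of \cite{KMS} to define a
bar-involution and two canonical bases of the level $1$ Fock space. Varagnolo
and Vasserot \cite{VV} expressed the coefficients of these bases through
parabolic Kazhdan-Lusztig polynomials. Building on \cite{TU}, Uglov \cite{U}
extended both results to the Fock spaces of level $l$ introduced in
\cite{JMMO}. His paper culminates in the inversion formula
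\cite[Theorem 5.15]{U}
$$
\sum_{\nul}\Delta^-_{\lal',\nul'}(\sal'|q^{-1})\,\Delta^+_{\mul,\nul}(\sal|q)
=\delta_{\lal,\mul}.
$$
Here $\Delta^{\pm}$ are the transition matrices of the two bases, $\sal$ is any
charge, and the prime denotes conjugation.

The whole difficulty is to show that conjugation transposes the matrix of the
bar-involution. At level $1$ this was stated in \cite[Theorem 3.3]{LT1} and
proved in \cite{LT2}, by induction along the action of
$U_q(\widehat{\mathfrak{sl}}_n)$ and of a Heisenberg algebra. The proof at
level $l$ \cite[Proposition 5.13]{U} follows the same plan. It needs commuting
actions of two quantum affine algebras and a Heisenberg algebra, Frenkel's
level-rank decomposition \cite{F}, and a factorization of the Heisenberg action
at widely separated charges. From these it derives the adjoints and the
conjugates of the Heisenberg operators. Conjugation and level-rank duality have
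since been interpreted, by much deeper methods, as Ringel and Koszul dualities
(see \cite{RSVV} and the account in \cite[\S 7.1]{Ge}). The level $1$ symmetry
is also an input to the recent paper \cite{DGS}, where it is quoted from
\cite{LT1}.

In this article we obtain the symmetry by multiplying wedges. The wedges with
indices in a finite interval $I$ form an algebra with basis $u_K$
$(K\subset I)$. If $\ov{u_K}=\sum_L R_{K,L}(q)\,u_L$, we show that
$$
u_K\w u_{I\setminus L}=\chi(L)\,R_{K,L}(q^{-1})\,u_I\qquad(|K|=|L|),
$$
where $\chi(L)$ is an explicit signed power of $q$. The proof is an induction
which removes the least element of $I$. Reflecting the interval reverses the
order of the factors on the left, and the symmetry follows. None of the
ingredients listed in the previous paragraph is needed, and all levels and
charges are treated at once.

We know of no earlier appearance of this product formula, although it has
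familiar relatives. Top-degree pairings of quantum exterior algebras were
studied by Gurevich \cite{Gu}; see also \cite{Sk}. The device of showing that a
wedge vanishes because its indices have too little room occurs in
\cite[Lemmas 7.6, 7.7]{LT2}; compare \cite[Lemma 3.18]{U}. The step from a
symmetry of $R$ to an inversion formula goes back to \cite[\S 3]{KL}.

Sections 2--4 set up the objects in the statement. The constructions and
results there are those of \cite{TU,U}, apart from the presentation: for
instance, one relation takes the place of the four ordering rules of \cite{U}.
We prove what we need from standard facts on partitions and Hecke algebras, so
that no result of \cite{TU,U} is assumed. The new argument is in Section 5.
Section 6 contains two examples.

\section{The $q$-deformed Fock spaces}

\subsection{Definitions}
Fix integers $n,l\geq1$, and put $\K=\Q(q)$ and $p=-q^{-1}$. The symbol $[P]$
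is $1$ if the statement $P$ holds and $0$ otherwise. Let $\Pi$ be the set of
partitions. For $\sal=(s_1,\dots,s_l)\in\Z^l$, the {\em Fock space} $\FN$ is
the $\K$-vector space with basis $|\lal,\sal\ket$, where
$\lal=(\lambda^{(1)},\dots,\lambda^{(l)})\in\Pi^l$. It is graded by
$|\lal|=\sum_b|\lambda^{(b)}|$.

Write each integer $k$ as
$$
k=c(k)+n(d(k)-1)-nl\,m(k),\qquad 1\leq c(k)\leq n,\quad 1\leq d(k)\leq l,\quad
m(k)\in\Z,
$$
and put $z(k)=c(k)-n\,m(k)$. Then $k\mapsto(d(k),z(k))$ is a bijection
$\Z\to\{1,\dots,l\}\times\Z$.

A {\em Maya set} is a subset of $\Z$ which is bounded above and contains all
sufficiently negative integers. Each Maya set is uniquely of the form
$S(\lambda,s)=\{s+\lambda_i-i+1\mid i\geq1\}$ with $\lambda\in\Pi$, $s\in\Z$.
It is therefore also uniquely of the form
$$
S(\lal,\sal)=\{k\in\Z\mid z(k)\in S(\lambda^{(d(k))},s_{d(k)})\}
\qquad(\lal\in\Pi^l,\ \sal\in\Z^l).
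$$
As in \cite[\S4.1]{U}, one thinks of $|\lal,\sal\ket$ as the semi-infinite
wedge $u_{k_1}\w u_{k_2}\w\cdots$, where $k_1>k_2>\cdots$ are the elements of
$S(\lal,\sal)$.

\subsection{Conjugation}
Let $\lambda'$ be the conjugate of a partition $\lambda$. Put
$\lal'=({\lambda^{(l)}}',\dots,{\lambda^{(1)}}')$ and
$\sal'=(-s_l,\dots,-s_1)$. For $k\in\Z$ put $k^*=1-k$, and apply $*$ to sets
elementwise. We have $m(k^*)=1-m(k)$ and
\begin{equation}\label{e:star}
c(k^*)=n+1-c(k),\qquad d(k^*)=l+1-d(k),\qquad z(k^*)=z(k)^*.
\end{equation}
The classical identity $S(\lambda',-s)=(\Z\setminus S(\lambda,s))^*$
\cite[I.(1.7)]{Mac}, applied to each component, thus gives
\begin{equation}\label{e:conj}
S(\lal',\sal')=(\Z\setminus S(\lal,\sal))^*.
\end{equation}

\section{Wedge products and their canonical bases}

\subsection{Affine Hecke algebra}
For $r\geq1$, let $\affW$ be the group of bijections $x:\Z\to\Z$ with
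$x(i+r)=x(i)+r$. It is the semi-direct product of $W={\mathfrak S}_r$ and the
translations $t_\nu:i\mapsto i+r\nu_i$ $(1\leq i\leq r,\ \nu\in\Z^r)$. Denote
its simple reflections by $\sigma_i$ and its length function by $\ell$. We use
two standard facts \cite[\S\S2.4, 8.3]{BB}. First,
$\ell(x\sigma_i)=\ell(x)\pm1$, with the plus sign exactly when $x(i)<x(i+1)$.
Second, a coset $W'x$ of a standard parabolic subgroup has a unique shortest
element; it is the only element not shortened by a simple reflection of $W'$,
and lengths add when it is multiplied by $W'$. If $\nu$ is dominant, that is,
weakly decreasing, then $t_\nu^{-1}$ is increasing on $\{1,\dots,r\}$. Hence
\begin{equation}\label{e:len}
\ell(wt_\nu)=\ell(w)+\ell(t_\nu)\qquad(w\in W,\ \nu\text{ dominant}).
\end{equation}

The Hecke algebra $\affH$ has a $\K$-basis $T_x$ $(x\in\affW)$, with
$T_xT_y=T_{xy}$ when lengths add, and $(T_i-q^{-1})(T_i+q)=0$ for
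$T_i=T_{\sigma_i}$. Its bar-involution is the ring automorphism with
$\ov q=q^{-1}$ and $\ov{T_x}=(T_{x^{-1}})^{-1}$. Let $H$ be the span of the
$T_w$ $(w\in W)$. Bernstein's presentation \cite[\S3]{L1} says the following.
There are commuting invertible elements $X_1,\dots,X_r$ with
$X^{-\nu}=T_{t_\nu}$ for dominant $\nu$, the products $T_wX^m$
$(w\in W,\ m\in\Z^r)$ form a basis of $\affH$, and
\begin{equation}\label{e:bern}
X^mT_i=T_iX^{\sigma_im}+(q-q^{-1})\frac{X^{\sigma_im}-X^m}{1-X_i/X_{i+1}}
\qquad(1\leq i<r).
\end{equation}

Let $a$ range over the weakly increasing sequences in $\{1,\dots,n\}^r$, and
$b$ over the weakly decreasing sequences in $\{1,\dots,l\}^r$. Their
stabilizers $W_a,W_b\subset W$ have longest elements $\omega_a,\omega_b$ and
Hecke algebras $H_a,H_b$. Let the generators $T_i$ of $H_a$ act on $\Ia$ by
$q^{-1}$, and those of $H_b$ on $\Ib$ by $-q=p^{-1}$. Put
$$
M=\bigoplus_a\K\Ia\otimes_{H_a}\affH,\qquad
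V=\bigoplus_bH\otimes_{H_b}\K\Ib .
$$
Extend each $\zeta\in\Z^r$ by $\zeta_{i+r}=\zeta_i+n$, and let $\affW$ act on
the right by $(\zeta\cdot x)_i=\zeta_{x(i)}$. Each orbit contains exactly one
$a$, and its stabilizer is $W_a$. So $M$ and $V$ have bases
$$
(\zeta|=\Ia\otimes T_x\quad(\zeta\in\Z^r),\qquad
|d)=\ov{T_v}\otimes\Ib\quad(d\in\{1,\dots,l\}^r),
$$
where $x\in\affW$ and $v\in W$ are the shortest elements with $a\cdot x=\zeta$
and $vb=d$.

\begin{lemma}\label{l:act}
For $1\leq i<r$,
\begin{align*}
(\zeta|\,T_i&=q^{-[\zeta_i=\zeta_{i+1}]}(\sigma_i\zeta|
   -(q-q^{-1})[\zeta_i>\zeta_{i+1}]\,(\zeta|,\\
T_i\,|d)&=p^{-[d_i=d_{i+1}]}|\sigma_id)-(q-q^{-1})[d_i>d_{i+1}]\,|d).
\end{align*}
\end{lemma}

\begin{proof}
The extended sequence $a$ is weakly increasing. So if $\zeta_i<\zeta_{i+1}$,
every $x$ with $a\cdot x=\zeta$ has $\ell(x\sigma_i)=\ell(x)+1$, and
$(\zeta|T_i=(\sigma_i\zeta|$. The quadratic relation then gives the case
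$\zeta_i>\zeta_{i+1}$. If $\zeta_i=\zeta_{i+1}$ and $x$ is shortest, then
$x\sigma_i=wx$ with $1\neq w\in W_a$. Comparing lengths, $w$ is simple and
$T_xT_i=T_wT_x$. The same argument applies to $v^{-1}$, since
$d_i=b_{v^{-1}(i)}$. It gives $T_i^{-1}|d)=|\sigma_id)$ if $d_i>d_{i+1}$ and
$T_i^{-1}|d)=p\,|d)$ if $d_i=d_{i+1}$, which is the second formula.
\end{proof}

\subsection{Wedge product}
Put $\Lambda^0=\K$ and
$$
\Lambda^r=M\otimes_HV=\bigoplus_{a,b}\K\Ia\otimes_{H_a}\affH\otimes_{H_b}\K\Ib,
\qquad \Lambda=\bigoplus_{r\geq0}\Lambda^r .
$$
Given integers $k_1,\dots,k_r$, let $c,d,m,z$ be the sequences with entries
$c(k_i)$, $d(k_i)$, $m(k_i)$, $z(k_i)$. Let $a$ and $b$ be the increasing and
decreasing rearrangements of $c$ and $d$ respectively. The {\em wedge} with
these indices is
\begin{equation}\label{e:wedge}
u_{k_1}\w\cdots\w u_{k_r}=p^{\ell(\omega_b)}\,(c|X^m\otimes|d)\in\Lambda^r .
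\end{equation}
Its {\em type} is the triple $(a,b,\sum k_i)$. The type also determines
$\sum m_i$ and $\sum z_i$.

\begin{proposition}\label{p:rel}
Concatenation of wedges makes $\Lambda$ an associative algebra. In it
$u_k\w u_k=0$, and for $j<k$
\begin{equation}\label{e:rel}
p^{-[d(j)=d(k)]}\,u_j\w u_k-q^{[c(j)=c(k)]}\,u_k\w u_j
=(q-q^{-1})\sum u_g\w u_h ,
\end{equation}
where the sum is over all pairs $(g,h)$ such that
\begin{equation}\label{e:range}
\begin{gathered}
j<g,h<k,\qquad g+h=j+k,\\
c(g)=c(j),\quad d(g)=d(k),\quad c(h)=c(k),\quad d(h)=d(j).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The vectors $(c|X^m$ form a basis of $M$. So the right-hand sides of
(\ref{e:wedge}), taken in $M\otimes_\K V$, form a basis indexed by $\Z^r$. The
space $\Lambda^r$ is the quotient by the relations
$(c|X^m\otimes T_i|\sigma_id)=(c|X^mT_i\otimes|\sigma_id)$. By (\ref{e:bern})
and Lemma \ref{l:act} these read
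\begin{multline*}
p^{-[d_i=d_{i+1}]}(c|X^m\otimes|d)
-q^{-[c_i=c_{i+1}]}(\sigma_ic|X^{\sigma_im}\otimes|\sigma_id)\\
=(q-q^{-1})\,(c|X^m\,\frac{y^\alpha-y^\beta}{1-y}\otimes|\sigma_id),
\end{multline*}
where $y=X_i/X_{i+1}$, $\alpha=m_{i+1}-m_i+[c_i>c_{i+1}]$ and
$\beta=[d_i<d_{i+1}]$. All terms have the same $b$. Only the positions $i,i+1$
change, and the coefficients depend only on $j=k_i$ and $k=k_{i+1}$. Hence
$\Lambda$ is the quotient of the free algebra on the $u_k$ by a two-sided
ideal.

The term $(c|X^my^e\otimes|\sigma_id)$ has in positions $i,i+1$ the indices
$$
g=j+n(d_{i+1}-d_i)-nle=k+c_i-c_{i+1}-nl(e-m_{i+1}+m_i),\qquad h=j+k-g .
$$
As $e$ runs over $\Z$, these are all the pairs with sum $j+k$ which satisfy the
second line of (\ref{e:range}). The coefficient of $y^e$ in the fraction is
$$
[e\geq\alpha]-[e\geq\beta]=[g\leq k]-[g\leq j].
$$
For $j=k$ we get $(q+q^{-1})\,u_k\w u_k=0$. For $j<k$ we get a sum over
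$j<g\leq k$. The term $g=k$ occurs exactly when $c(j)=c(k)$, and moving it to
the left gives (\ref{e:rel}).
\end{proof}

For a finite set $K=\{k_1>\dots>k_r\}$ let $u_K=u_{k_1}\w\cdots\w u_{k_r}$ be
the {\em ordered} wedge. The type of $K$ means the type of $u_K$. Put
$$
\theta(j,k)=q^{[c(j)=c(k)]}\,p^{[d(j)=d(k)]},\qquad
\theta(K)=\prod_{j,k\in K,\ j<k}\theta(j,k),\qquad \|K\|=\sum_{k\in K}k^2 .
$$
For a finite interval $I\subset\Z$, let $\Lambda_I=\bigoplus_r\Lambda^r_I$ be
the subalgebra generated by the $u_k$ with $k\in I$.

\begin{lemma}\label{l:str}\mbox{}\\
{\em (i)} A wedge with indices in $I$ is a $\Z[q,q^{-1}]$-combination of
ordered wedges $u_L$ of the same type with $L\subset I$.\\
{\em (ii)} For $K=\{k_1>\dots>k_r\}\subset I$, the vector
$u_{k_r}\w\cdots\w u_{k_1}-\theta(K)u_K$ is such a combination with
$\|L\|<\|K\|$.\\
{\em (iii)} Let $i=\min I$ and $I^\circ=I\setminus\{i\}$. If $v$ is a wedge
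with indices $k_1,\dots,k_r\in I^\circ$, then
$$
u_i\w v\equiv\theta(i,k_1)\cdots\theta(i,k_r)\,v\w u_i\pmod{\Lambda_{I^\circ}}.
$$
\end{lemma}

\begin{proof}
For $j<k$, relation (\ref{e:rel}) replaces $u_j\w u_k$ by
$\theta(j,k)\,u_k\w u_j$ plus terms of the same type with indices strictly
between $j$ and $k$. Inside a longer wedge, the first term has the same sum of
squares of indices and one increasing pair fewer. The other terms have a
smaller sum of squares. So this rewriting, together with $u_k\w u_k=0$,
terminates and gives (i) and (ii). For (iii), move $u_i$ to the right one place
at a time.
\end{proof}

Sort the pairs $(d(k),z(k))$, $k\in K$, in decreasing lexicographic order, and
let $b(K)$ and $\zeta(K)$ be the sequences of first and second entries. This is
a bijection from the $r$-element subsets of $\Z$ to the pairs $(b,\zeta)$ such
that $\zeta_i>\zeta_{i+1}$ whenever $b_i=b_{i+1}$.

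\begin{proposition}\label{p:basis}
The ordered wedges form a basis of $\Lambda$, and the relations of Proposition
{\em\ref{p:rel}} are defining relations. Moreover, with $b=b(K)$,
\begin{equation}\label{e:orbit}
(\zeta(K)\cdot\omega_bv|\otimes|b)=(-q)^{\ell(v)}u_K\qquad(v\in W_b).
\end{equation}
\end{proposition}

\begin{proof}
For an ordered wedge $-m$ is dominant, so $(c|X^m=(c|T_{t_{-m}}=(z|$ by
(\ref{e:len}). Also, $i<j$ and $d_i\leq d_j$ imply $z_i>z_j$. If $d_i<d_{i+1}$,
applying $\sigma_i$ to both $d$ and $z$ preserves this property, and Lemma
\ref{l:act} gives
$$
(z|\otimes|d)=(\sigma_iz|T_i\otimes|d)=(\sigma_iz|\otimes|\sigma_id).
$$
Repeating this step, we reach $u_K=p^{\ell(\omega_b)}(\zeta(K)|\otimes|b)$.

Now $\Lambda^r=\bigoplus_bM\otimes_{H_b}\K\Ib$. By Lemma \ref{l:act}, $M$ is a
direct sum of $H_b$-modules, one for each $W_b$-orbit in $\Z^r$. The module of
the orbit of $\zeta(K)$ is free of rank one, because
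$(\zeta(K)\cdot\omega_b|T_v=(\zeta(K)\cdot\omega_bv|$ for $v\in W_b$. This
gives (\ref{e:orbit}), and shows that the $u_K$ are non-zero vectors in
distinct direct summands. They span by Lemma \ref{l:str}; in particular, the
other orbits contribute zero. Since that lemma used only the stated relations,
these relations are defining.
\end{proof}

\subsection{Bar-involution and canonical bases}
The characters of $H_a$ and $H_b$ used above commute with the bar-involution.
So $\Ia\otimes h\otimes\Ib\mapsto\Ia\otimes\ov h\otimes\Ib$ defines a
semi-linear involution of $\Lambda^r$.

\begin{proposition}\label{p:bar}
For $K=\{k_1>\dots>k_r\}$ we have
$\ov{u_K}=\theta(K)^{-1}\,u_{k_r}\w\cdots\w u_{k_1}$.
\end{proposition}

\begin{proof}
Let $\omega$ be the longest element of $W$. For dominant $\nu$, lengths add on
both sides of $t_{-\nu}\,\omega=\omega\,t_{-\omega\nu}$, by (\ref{e:len}) and
by taking inverses. As $T_{t_{-\nu}}=\ov{X^\nu}$, we get
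$\ov{X^\nu}=T_\omega X^{\omega\nu}T_\omega^{-1}$. By multiplicativity this
holds for all $\nu$. Therefore
$$
\ov{T_w\,X^m\,\ov{T_v}}=T_{w\omega}\,X^{\omega m}\,\ov{T_{\omega v}}
\qquad(w,v\in W).
$$
Take the shortest $w,v$ with $a\cdot w=c$ and $vb=d$. Then $w\omega$ and
$\omega v$ are longest in their cosets, so
$\Ia\otimes T_{w\omega}=q^{-\ell(\omega_a)}(\omega c|$ and
$\ov{T_{\omega v}}\otimes\Ib=p^{\ell(\omega_b)}|\omega d)$. Substitute in
(\ref{e:wedge}), using $\ov p=p^{-1}$ and
$\theta(K)=q^{\ell(\omega_a)}p^{\ell(\omega_b)}$.
\end{proof}

In particular, if $i$ is smaller than all elements of $K$, then
\begin{equation}\label{e:peel}
\ov{u_{K\cup\{i\}}}=\prod_{k\in K}\theta(i,k)^{-1}\cdot u_i\w\ov{u_K}.
\end{equation}

Write $\ov{u_K}=\sum_LR_{K,L}\,u_L$. By Lemma \ref{l:str} the involution
preserves types and each $\Lambda_I$. Moreover $R_{K,L}\in\Z[q,q^{-1}]$,
$R_{K,K}=1$, and any other non-zero entry has $\|L\|<\|K\|$. The standard lemma
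on unitriangular involutions \cite[Lemma 24.2.1]{L2} now gives unique
bar-invariant vectors $G^\pm_K=\sum_L\Delta^\pm_{K,L}\,u_L$ with
$$
\Delta^+_{K,L}\in\delta_{K,L}+q\Z[q],\qquad
\Delta^-_{K,L}\in\delta_{K,L}+q^{-1}\Z[q^{-1}].
$$

We recall why these coefficients are Kazhdan-Lusztig polynomials. This serves
only to interpret the inversion formula and is not used in its proof. The
module $M$ has unique bar-invariant bases
$C^\pm_\xi=\sum_\eta P^\pm_{\eta,\xi}\,(\eta|$ satisfying the same two
congruences, and the $P^\pm_{\eta,\xi}$ are the parabolic Kazhdan-Lusztig
polynomials of $\affW$ \cite{D}. They satisfy
$P^-_{\sigma_i\eta,\xi}=p\,P^-_{\eta,\xi}$ when $\xi_i>\xi_{i+1}$ and
$\eta_i>\eta_{i+1}$ \cite[(31)]{LT2}. The next statement and its proof are
Uglov's \cite[Theorem 3.26]{U}.

\begin{theorem}\label{t:KL}
Let $b(K)=b(L)=b$, $\xi=\zeta(K)$ and $\eta=\zeta(L)$. Then
$$
\Delta^-_{K,L}=P^-_{\eta,\xi},\qquad
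\Delta^+_{K,L}=\sum_{v\in W_b}(-q)^{\ell(v)}
P^+_{\eta\cdot\omega_bv,\,\xi\cdot\omega_b}.
$$
\end{theorem}

\begin{proof}
By (\ref{e:orbit}), the last sum is the coefficient of $u_L$ in
$C^+_{\xi\cdot\omega_b}\otimes|b)$. The coefficient of $u_L$ in
$C^-_\xi\otimes|b)$ is $fP^-_{\eta,\xi}$, where
$f=\sum_{v\in W_b}p^{2\ell(v)-\ell(\omega_b)}$ is non-zero and bar-invariant.
So $C^+_{\xi\cdot\omega_b}\otimes|b)$ and $f^{-1}C^-_\xi\otimes|b)$ have the
properties which characterize $G^+_K$ and $G^-_K$.
\end{proof}

\section{Canonical bases of the Fock spaces}\label{s:fock}

\begin{lemma}\label{l:stab}
If $i$ is smaller than all elements of $K$ and $L$, then
$R_{K\cup\{i\},L\cup\{i\}}=R_{K,L}$.
\end{lemma}

\begin{proof}
By (\ref{e:peel}) and Lemma \ref{l:str}, the difference
$\ov{u_{K\cup\{i\}}}-\ov{u_K}\w u_i$ is a combination of ordered wedges all of
whose indices exceed $i$.
\end{proof}

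Fix a charge $\sal$ and a degree $N$. Consider the intervals
$$
I_t=\{1-nlt,\dots,nlt\}=\{k\mid 1-t\leq m(k)\leq t\},
$$
which satisfy $I_t^*=I_t$. Take $t$ so large that each $S(\lal,\sal)$ with
$|\lal|=N$ contains all integers below $I_t$ and none above it. Put
$K=S(\lal,\sal)\cap I_t$. Then $K$ has $s_b+nt$ elements with $d(k)=b$, and
$\sum_{k\in K}z(k)-|\lal|$ depends only on $\sal$ and $t$. Thus every subset of
$I_t$ of the same type as $K$ comes from a multipartition of the same charge
and degree. It follows that $|\lal,\sal\ket\mapsto u_K$ identifies the degree
$N$ part of $\FN$ with a bar-stable subspace of $\Lambda_{I_t}$.

By Lemma \ref{l:stab}, the resulting involution of $\FN$ does not depend on
$t$. In semi-infinite notation it is
$$
\ov{u_{k_1}\w u_{k_2}\w\cdots}
=\ov{u_{k_1}\w\cdots\w u_{k_r}}\w u_{k_{r+1}}\w\cdots\qquad(r\gg0),
$$
which is the definition in \cite[\S4.4]{U}. The vectors $G^\pm_K$ become the
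{\em canonical bases}
$$
\Gc^\pm(\lal,\sal)=\sum_{|\mul|=|\lal|}\Delta^\pm_{\lal,\mul}(\sal|q)\,
|\mul,\sal\ket .
$$
They are characterized by bar-invariance and by being congruent to
$|\lal,\sal\ket$ modulo $q$, respectively $q^{-1}$. Their coefficients are
given by Theorem \ref{t:KL}.

\section{The inversion formula}

\subsection{Complementary wedges}
Let $I$ be a finite interval. By Lemma \ref{l:str}(i) and Proposition
\ref{p:basis}, the $u_K$ with $K\subset I$ form a basis of $\Lambda_I$. So
$\Lambda_I$ vanishes in degrees above $|I|$, and in degree $|I|$ it is the line
spanned by $u_I$. For $K\subset I$ put
$$
\chi(K)=\chi_I(K)=\prod_{k\in K,\ j\in I\setminus K,\ k<j}\theta(k,j).
$$

\begin{lemma}\label{l:key}
Let $K,J\subset I$ and $|K|+|J|=|I|$. Then
$$
\ov{u_K}\w u_J=[J=I\setminus K]\;\chi(K)\,u_I .
$$
\end{lemma}

\begin{proof}
We use induction on $r=|I|$, the case $r=0$ being trivial. Let $i=\min I$, and
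let a superscript $\circ$ denote removal of $i$ from a set. Note that
$\Lambda^r_{I^\circ}=0$.

If $i$ lies in neither $K$ nor $J$, the product belongs to
$\Lambda^r_{I^\circ}$ and vanishes.

If $i$ lies in $J$ only, the product is $(\ov{u_K}\w u_{J^\circ})\w u_i$. The
claim follows by induction, since $\chi_I(K)=\chi_{I^\circ}(K)$.

If $i$ lies in $K$ only, use (\ref{e:peel}) and move $u_i$ to the right end by
Lemma \ref{l:str}(iii). The error lies in $\Lambda^r_{I^\circ}=0$, so
$$
\ov{u_K}\w u_J=\prod_{j\in J}\theta(i,j)\cdot(\ov{u_{K^\circ}}\w u_J)\w u_i .
$$
The claim follows by induction, since for $J=I\setminus K$ the scalar is
$\chi_I(K)/\chi_{I^\circ}(K^\circ)$.

If $i$ lies in both, then by (\ref{e:peel}) the product lies in
$u_i\w\Lambda^{r-2}_{I^\circ}\w u_i$. This space is spanned by the wedges
$u_i\w u_{I^\circ\setminus\{h\}}\w u_i$ with $h\in I^\circ$. The sum of the
indices of such a wedge is less than that of $u_I$ by $h-i>0$. No subset of $I$
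has this type, so the wedge vanishes by Lemma \ref{l:str}(i).
\end{proof}

\begin{proposition}\label{p:prod}
For $K,L\subset I$ with $|K|=|L|$,
\begin{equation}\label{e:prod}
u_K\w u_{I\setminus L}=\chi(L)\,\ov{R_{K,L}}\;u_I .
\end{equation}
\end{proposition}

\begin{proof}
Multiply $u_K=\sum_{P\subset I}\ov{R_{K,P}}\;\ov{u_P}$ on the right by
$u_{I\setminus L}$ and apply Lemma \ref{l:key}.
\end{proof}

\subsection{The symmetry of the bar-involution}
In this subsection $I=I_t$, and $K'=(I\setminus K)^*$ for $K\subset I$.

\begin{lemma}\label{l:chi}
The scalar $\chi(K)$ depends only on the type of $K$.
\end{lemma}

\begin{proof}
Counting the $j\in I$ above $k$ with $c(j)=c(k)$, and those with $d(j)=d(k)$,
we find
$$
\theta(K)\chi(K)=\prod_{k\in K}\ \prod_{j\in I,\ j>k}\theta(k,j)
=\prod_{k\in K}q^{\,l(m(k)+t)-d(k)}\;p^{\,n(m(k)+t)-c(k)} .
$$
The type determines both the last product and $\theta(K)$.
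\end{proof}

\begin{proposition}\label{p:sym}
For $K,L\subset I$ with $|K|=|L|$ we have $R_{K,L}=R_{L',K'}$.
\end{proposition}

\begin{proof}
By (\ref{e:star}), the substitution $(j,k,g,h)\mapsto(k^*,j^*,h^*,g^*)$
preserves the conditions (\ref{e:range}) and the coefficients in (\ref{e:rel}).
So $u_k\mapsto u_{k^*}$ extends to a $\K$-linear anti-automorphism of
$\Lambda$. It sends each $u_J$ to $u_{J^*}$. Hence it fixes $u_I$, and sends
$u_K\w u_{I\setminus L}$ to $u_{L'}\w u_{I\setminus K'}$. Evaluating both
products by (\ref{e:prod}), we obtain
$$
\chi(L)\,\ov{R_{K,L}}=\chi(K')\,\ov{R_{L',K'}} .
$$
The case $L=K$ shows that $\chi(K')=\chi(K)$. On the left we may replace
$\chi(L)$ by $\chi(K)$, by Lemma \ref{l:chi}, because $R_{K,L}=0$ unless $K$
and $L$ have the same type. Now cancel $\chi(K)$.
\end{proof}

\begin{theorem}[Inversion formula]\label{t:main}
For all $n,l\geq1$, $\sal\in\Z^l$ and $\lal,\mul\in\Pi^l$,
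$$
\sum_{\nul\in\Pi^l}\Delta^-_{\lal',\nul'}(\sal'|q^{-1})\,
\Delta^+_{\mul,\nul}(\sal|q)=\delta_{\lal,\mul}.
$$
\end{theorem}

\begin{proof}
Only terms with $|\lal|=|\nul|=|\mul|$ are non-zero. Fix this degree $N$, and
choose $I=I_t$ as in Section \ref{s:fock}. By (\ref{e:conj}) the same interval
serves for $\sal'$, and if $|\lal,\sal\ket$ corresponds to $u_K$ then
$|\lal',\sal'\ket$ corresponds to $u_{K'}$. Let $R$ be the matrix of the
bar-involution of $\FN$ in degree $N$, and put
$$
D=\|\Delta^+_{\lal,\mul}(\sal|q)\|,\qquad
E=\|\Delta^-_{\lal',\mul'}(\sal'|q)\|\qquad(|\lal|=|\mul|=N).
$$
Bar-invariance of the two bases says that $D=\ov D R$ and, by Proposition
\ref{p:sym}, that $E=\ov E R^{\mathsf T}$. Therefore
$$
D\,\ov E^{\,\mathsf T}=\ov D\,R\,\ov E^{\,\mathsf T}=\ov D\,E^{\mathsf T}.
$$
So the matrix $D\ov E^{\,\mathsf T}$ is bar-invariant. It differs from the
identity by a matrix with entries in $q\Z[q]$, and so it is the identity. Its
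$(\mul,\lal)$ entry is the sum in the theorem.
\end{proof}

\section{Examples}
We illustrate (\ref{e:prod}) on short intervals, omitting the sign $\w$.

\begin{example}
Let $n=2$, $l=1$ and $I=\{-1,0,1,2\}$. At charge $0$, the sets $K=\{2,-1\}$ and
$L=\{1,0\}$ correspond to the partitions $(2)$ and $(1^2)$. Relation
(\ref{e:rel}) gives $u_{-1}u_2=-q^{-1}u_2u_{-1}+(q^{-2}-1)u_1u_0$, so
$$
u_K\,u_{I\setminus L}=u_2\,(u_{-1}u_2)\,u_{-1}=(q^{-2}-1)\,u_I .
$$
Since $\chi(L)=q^{-1}$, we get $R_{K,L}=q-q^{-1}$, as in \cite[\S3]{LT1}. Thus
two ordered wedges with common indices can have a non-zero product, and the bar
in Lemma \ref{l:key} cannot be dropped.
\end{example}

\begin{example}
Let $n=l=2$, $\sal=(0,0)$ and $I=\{-2,\dots,3\}$. The sets $K=\{3,-1,-2\}$ and
$L=\{1,0,-1\}$ correspond to the conjugate multipartitions $(\vr,(1))$ and
$((1),\vr)$. Here $u_{-2}u_3=u_3u_{-2}+(q-q^{-1})u_0u_1$ and
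$u_{-1}u_3=-u_3u_{-1}$, so
\begin{align*}
u_K\,u_{I\setminus L}&=u_3u_{-1}\,(u_{-2}u_3)\,u_2u_{-2}\\
&=(q-q^{-1})\,u_3\,(u_{-1}u_0u_1u_2)\,u_{-2}=(q-q^{-1})\,u_I .
\end{align*}
Since $\chi(L)=-1$, again $R_{K,L}=q-q^{-1}$. This gives
$G^-_K=u_K-q^{-1}u_L$ and $G^+_K=u_K+q\,u_L$. The latter agrees with the first
table of \cite[\S6]{U}.
\end{example}

\begin{thebibliography}{JMMO}

\bibitem[BB]{BB} {\sc A. Bj\"orner and F. Brenti}, {\it Combinatorics of
Coxeter groups}, Graduate Texts in Math. 231, Springer (2005).

\bibitem[D]{D} {\sc V. Deodhar}, {\it On some geometric aspects of Bruhat
orderings II. The parabolic analogue of Kazhdan-Lusztig polynomials},
J. Algebra {\bf 111} (1987) 483--506.

\bibitem[DGS]{DGS} {\sc G. Dobrovolska, E. Gorsky and A. Smirnov},
{\it $q$-Mullineux involution from quantum monodromy}, arXiv:2612.17214.

\bibitem[F]{F} {\sc I. Frenkel}, {\it Representations of affine Lie algebras,
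Hecke modular forms and Korteweg-de Vries type equations}, Lecture Notes in
Math. {\bf 933} (1982) 71--110.

\bibitem[Ge]{Ge} {\sc T. Gerber}, {\it Triple crystal action in Fock spaces},
arXiv:1601.00581.

\bibitem[Gu]{Gu} {\sc D. Gurevich}, {\it Algebraic aspects of the quantum
Yang-Baxter equation}, Leningrad Math. J. {\bf 2} (1991) 801--828.

\bibitem[JMMO]{JMMO} {\sc M. Jimbo, K. Misra, T. Miwa and M. Okado},
{\it Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at
$q=0$}, Comm. Math. Phys. {\bf 136} (1991) 543--566.

\bibitem[KMS]{KMS} {\sc M. Kashiwara, T. Miwa and E. Stern},
{\it Decomposition of $q$-deformed Fock spaces}, Selecta Math. {\bf 1} (1995)
787--805.

\bibitem[KL]{KL} {\sc D. Kazhdan and G. Lusztig}, {\it Representations of
Coxeter groups and Hecke algebras}, Invent. Math. {\bf 53} (1979) 165--184.

\bibitem[LT1]{LT1} {\sc B. Leclerc and J.-Y. Thibon}, {\it Canonical bases of
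$q$-deformed Fock spaces}, Internat. Math. Res. Notices (1996) 447--456;
arXiv:q-alg/9602025.

\bibitem[LT2]{LT2} {\sc B. Leclerc and J.-Y. Thibon},
{\it Littlewood-Richardson coefficients and Kazhdan-Lusztig polynomials},
Adv. Stud. Pure Math. {\bf 28} (2000) 155--220; arXiv:math/9809122.

\bibitem[L1]{L1} {\sc G. Lusztig}, {\it Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. {\bf 2} (1989) 599--635.

\bibitem[L2]{L2} {\sc G. Lusztig}, {\it Introduction to quantum groups},
Birkh\"auser (1993).

\bibitem[Mac]{Mac} {\sc I. G. Macdonald}, {\it Symmetric functions and Hall
polynomials}, 2nd ed., Oxford (1995).

\bibitem[RSVV]{RSVV} {\sc R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot},
{\it Categorifications and cyclotomic rational double affine Hecke algebras},
Invent. Math. {\bf 204} (2016) 671--786; arXiv:1305.4456.

\bibitem[Sk]{Sk} {\sc S. Skryabin}, {\it Hecke symmetries: an overview of
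Frobenius properties}, arXiv:2111.14169.

\bibitem[TU]{TU} {\sc K. Takemura and D. Uglov}, {\it Representations of the
quantum toroidal algebra on highest weight modules of the quantum affine
algebra of type $\mathfrak{gl}_N$}, Publ. RIMS {\bf 35} (1999) 407--450.

\bibitem[U]{U} {\sc D. Uglov}, {\it Canonical bases of higher-level
$q$-deformed Fock spaces and Kazhdan-Lusztig polynomials}, Progr. Math.
{\bf 191} (2000) 249--299; arXiv:math/9905196.

\bibitem[VV]{VV} {\sc M. Varagnolo and E. Vasserot}, {\it On the decomposition
matrices of the quantized Schur algebra}, Duke Math. J. {\bf 100} (1999)
267--297.

\end{thebibliography}

\end{document}
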